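\documentclass[twoside,10pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{H\!H}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Secondary multiplication in Tate cohomology of rotation groups]{Secondary multiplication in Tate cohomology\\ of rotation groups and of groups of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
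Benson, Krause and Schwede attach to a finite group $G$ and a field $k$ a class $\gamma_G\in\HH^{3,-1}\hat H^*(G)$, which acts trivially on a graded module exactly when that module is a direct summand of some $\hat H^*(G,M)$. Langer showed that for generalized quaternion groups of order at least $16$ this class is non-zero and yet acts trivially on all modules.

We prove that the same happens in every odd $2$-rank, namely for the rotation subgroups of products of dihedral $2$-groups. We also decide, at all primes and for all finite groups of $p$-rank at most two, whether $\gamma_G$ vanishes and whether a module detects it. In rank two it is always detected. Finally, we show that $\gamma_G=0$ whenever every module is itself realizable.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ and a finite group $G$, and write $\hat H^*(G)$ for the Tate cohomology ring with coefficients in $k$. A graded module over this ring is \emph{realizable} if it has the form $\hat H^*(G,M)$ for a $kG$-module $M$. Up to direct summands, realizability is governed by one Hochschild class.

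\begin{theorem}[Benson, Krause, Schwede \cite{BKS}]\label{bks}
There is a canonical class $\gamma_G\in\HH^{3,-1}\hat H^*(G)$ whose image in $\Ext^{3,-1}_{\hat H^*(G)}(X,X)$ vanishes if and only if the graded module $X$ is a direct summand of a realizable module.
\end{theorem}

We say that $X$ \emph{detects} $\gamma_G$ if this image is non-zero. We call $\gamma_G$ \emph{hidden} if it is non-zero and no module detects it. Langer discovered that hidden classes exist.

\begin{theorem}[Langer \cite{La}]\label{langer}
Let $k$ have characteristic $2$. Then $\gamma_{Q_8}$ is detected by a module, whereas $\gamma_G$ is hidden if $G$ is generalized quaternion of order at least $16$.
\end{theorem}

These groups have $2$-rank one, and Langer's proof relies on the periodicity of their cohomology. To our knowledge no non-periodic example has been given. We construct examples of arbitrarily large rank.

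Let $r\geq2$, let $n_1,\dots,n_r\geq4$ be powers of $2$, and put
\begin{equation}\label{W}
W=\prod_{i=1}^r\bigl\langle s_i,t_i\mid s_i^2=t_i^2=(s_it_i)^{n_i}=1\bigr\rangle .
\end{equation}
This is a reflection group on $\mathbb R^{2r}$. Its \emph{rotation subgroup} $W^+$ consists of the words of even length in the generators. The smallest case is $(C_4\times C_4)\rtimes C_2$, with $C_2$ acting by inversion. The \emph{Euler class} $E\in\HH^{1,0}$ of a graded algebra is the class of the derivation $a\mapsto|a|a$. Our main result is the following.

\begin{theorem}\label{main}
Let $k$ have characteristic $2$. Let $G$ be one of the groups $W^+$, which have $2$-rank $2r-1$, or a generalized quaternion group of order at least $16$. Then $\gamma_G$ is a non-zero multiple of the Euler class, and every graded $\hat H^*(G)$-module is a direct summand of a realizable one.

In particular, for every odd $d\geq1$ there are infinitely many $2$-groups of $2$-rank $d$ whose canonical class is hidden.
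\end{theorem}

The last assertion is false for $d=2$. In fact, the groups of rank at most two can be treated completely, and the only hidden classes among them are Langer's.

\begin{theorem}\label{small}
Let $k$ have characteristic $p$, and let $G$ be a finite group of $p$-rank one or two with Sylow $p$-subgroup $S$.
\begin{itemize}
\item[(i)] Some module detects $\gamma_G$ if $G$ has $p$-rank two, if $|S|=3$, or if $S\cong Q_8$ and $G$ is $2$-nilpotent.
\item[(ii)] The class $\gamma_G$ is hidden if $S$ is generalized quaternion of order at least $16$ and $G$ is $2$-nilpotent.
\item[(iii)] In all other cases $\gamma_G=0$.
\end{itemize}
\end{theorem}

There is a dg algebra with non-zero canonical class over whose cohomology every module is realizable \cite[Proposition~5.16]{BKS}. The introduction of \cite{La} asks whether Tate cohomology provides such an example. Theorems~\ref{langer} and~\ref{main} give examples up to direct summands. Without direct summands there are none, in any rank.

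\begin{corollary}\label{converse}
Let $G$ be any finite group and $k$ any field. If every graded $\hat H^*(G)$-module is realizable, then $\gamma_G=0$.
\end{corollary}

We do not know whether hidden classes occur in even $2$-rank at least four, or at odd primes in rank at least three.

Several cases of Theorem~\ref{small} were known. Cyclic groups and the Klein four group are treated in \cite{BKS}, and abelian $p$-groups of rank two in \cite{La2}. The $A_\infty$-structure on $H^*(G)$ for cyclic $S$ is due to Benson and Greenlees \cite{BG}. Benson \cite{Be} proved formality when $S$ is generalized quaternion and $G$ has no subgroup of index two. So the rank one part is largely assembled from existing results.

The proof of Theorem~\ref{main} also draws on earlier ideas. We take the use of a grading on the group algebra from \cite{BG,Be}. The Euler class appears in connection with universal Massey products in work of Muro \cite{Mu}. The principle that a vanishing canonical class constrains the group algebra modulo the fourth power of its radical is developed by P\'al and Quick \cite{PQ}. They show among other things that the class is non-zero for the pro-$2$ group $\mathbb Z_2^2\rtimes C_2$, the limit of our groups with $r=2$.

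The rest of this section fixes notation. In Section~2 we compute the canonical element, working in ordinary cohomology and transporting the result to Tate cohomology. Section~3 draws the consequences for modules. Theorem~\ref{main} is the combination of Theorems~\ref{rotation} and~\ref{quaternion} with Proposition~\ref{eulerzero}. Theorem~\ref{small} follows from \S\ref{rankone} and Theorem~\ref{ranktwo}, and Corollary~\ref{converse} is proved at the end.

\subsection{Notations and conventions}
Modules are right modules and need not be finitely generated. Unadorned tensor products are over $k$. We put $M[n]^j=M^{n+j}$, and $M^\vee$ is the graded $k$-dual of $M$. For an algebra $B$ and a bimodule $M$, the trivial extension $B\ltimes M$ is $B\oplus M$ with $M^2=0$. Except in Corollary~\ref{converse}, we assume that the characteristic $p$ of $k$ divides $|G|$. We abbreviate
\[ H=H^*(G,k),\qquad \Lambda=\hat H^*(G,k). \]
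By Quillen's theorem, the Krull dimension of $H$ is the $p$-rank of $G$.

\subsection{Ordinary and Tate cohomology}\label{models}
Let $P$ be a complete projective resolution of $k$ with finitely generated terms. Let $P_-$ be the subcomplex of terms $P_j$ with $j<0$, so that $P_+=P/P_-$ is a projective resolution of $k$. The dg algebra $\T=\End^*_{kG}(P)$ has cohomology $\Lambda$. Consider the dg subalgebra
\[ \A=\{f\in\T\mid f(P_-)\subseteq P_-\}. \]
The surjection $\A\to\End^*_{kG}(P_+)$ has kernel $\Hom^*_{kG}(P,P_-)$. This kernel is acyclic, because $P$ is acyclic and $P_-$ is a shifted injective resolution. Hence $H^*\A=H$, and $\A\subseteq\T$ induces the usual inclusion $H\subseteq\Lambda$.

\subsection{Hochschild cohomology}
For a graded algebra $B$ and a bimodule $M$, let $C^{n,j}(B,M)$ be the space of linear maps $B^{\otimes n}\to M$ of degree $j$. The Hochschild differential is $\delta$, and the cohomology is $\HH^{n,j}(B,M)$. We omit $M$ if $M=B$. In characteristic $2$, a class in $\HH^{3,-1}(B,M)$ is a multiple of the Euler class if it has a representative
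\[ (E\cup\pi)(a,b,c)=|a|\,a\,\pi(b,c) \]
with a cocycle $\pi\in C^{2,-1}(B,M)$.

\subsection{The canonical elements $\gamma$ and $\mu$}\label{canonical}
Given a dg algebra $\B$, choose a linear map $f_1\colon H^*\B\to\B$ which selects representing cocycles. Choose also a bilinear map $f_2$ of degree $-1$ with $df_2(a,b)=f_1(ab)-f_1(a)f_1(b)$. Let $m(a,b,c)$ be the class of the cocycle
\begin{equation}\label{mdef}
f_2(a,b)f_1(c)-f_2(a,bc)+f_2(ab,c)-(-1)^{|a|}f_1(a)f_2(b,c).
\end{equation}
Then $m$ represents the canonical class $\gamma_\B\in\HH^{3,-1}(H^*\B)$. We use three standard facts; see \cite[\S5]{BKS} and \cite{Ke}.
\begin{itemize}
\item[(a)] For a morphism of dg algebras $\B\to\B'$, the classes $\gamma_\B$ and $\gamma_{\B'}$ have the same image in $\HH^{3,-1}(H^*\B,H^*\B')$.
\item[(b)] Every representative of $\gamma_\B$ arises from a suitable $f_2$, and is the operation $m_3$ of a minimal $A_\infty$-model of $\B$. Conversely, $m_3$ represents $\gamma_\B$ in every minimal model.
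\item[(c)] If $ab=bc=0$, then $m(a,b,c)$ lies, up to sign, in the Massey product $\langle a,b,c\rangle$.
\end{itemize}
By definition $\gamma_G=\gamma_\T$. We put $\mu_G=\gamma_\A\in\HH^{3,-1}(H)$. This class can equally be computed from $\End^*_{kG}(P_+)$ or from the normalized cochain algebra $C^*(G,k)$, since both are quasi-isomorphic to $\A$.

\section{Computation of the canonical element}
Throughout this section $k$ has characteristic $2$. In particular $H$ and $\Lambda$ are commutative.

\subsection{Polynomial generators}
Our first observation allows us to ignore polynomial variables. Suppose that $H=R\otimes k[w_1,\dots,w_n]$ for a graded subalgebra $R$ and homogeneous classes $w_i$. For a cochain $c\in C^{*,*}(R,H)$, let $c^\sharp\in C^{*,*}(H,H)$ be its $k[w_1,\dots,w_n]$-multilinear extension. The map $c\mapsto c^\sharp$ commutes with $\delta$.

\begin{proposition}\label{linear}
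If $c$ represents the restriction of $\mu_G$ to $\HH^{3,-1}(R,H)$, then $c^\sharp$ represents $\mu_G$. If moreover all $|w_i|$ are even and $c=E\cup\pi$, then $c^\sharp=E\cup\pi^\sharp$.
\end{proposition}
\begin{proof}
Put $\B=\End^*_{kG}(P_+)$ and let $m$ represent $\mu_G=\gamma_\B$. With the diagonal action, $P_+^{\otimes(n+1)}$ is again a projective resolution of $k$. Let $\B$ act on its first factor, and let a variable $T_i$ of degree $|w_i|$ act on the $(i+1)$-st factor by a cocycle representing $w_i$. This defines a morphism of dg algebras
\[ \B\otimes k[T_1,\dots,T_n]\longrightarrow\End^*_{kG}\bigl(P_+^{\otimes(n+1)}\bigr). \]
In cohomology it induces the $H$-algebra map $q\colon H[T_1,\dots,T_n]\to H$ with $q(T_i)=w_i$.

The canonical class of the source is represented by the $k[T_1,\dots,T_n]$-trilinear extension $m'$ of $m$. By \S\ref{canonical}(a), the cocycles $q\circ m'$ and $m\circ q^{\otimes3}$ are cohomologous. Restrict both to $R[T_1,\dots,T_n]$, which $q$ identifies with $H$. They become $(m|_R)^\sharp$ and $m$, respectively. This proves the first claim, and the second is immediate from the definitions.
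\end{proof}

\subsection{From ordinary to Tate cohomology}
Benson and Carlson \cite{BC} showed that $\Lambda$ is a trivial extension of $H$ if $H$ has depth at least two. We show that one more unit of depth gives the corresponding statement for the canonical class.

Put $I=H^\vee[1]$. Thus $\varphi\in I$ is a linear form on $H^{-1-|\varphi|}$, and $(a\varphi b)(c)=\varphi(bca)$. A cochain $c\in C^{n,*}(H,H)$ extends to a cochain $\tilde c$ of $H\ltimes I$ as follows. It vanishes if two or more arguments lie in $I$. If exactly one does, its value is the element of $I$ given by
\[ \tilde c(a_1,\dots,a_{i-1},\varphi,a_{i+1},\dots,a_n)(a_0)=\varphi\bigl(c(a_{i+1},\dots,a_n,a_0,a_1,\dots,a_{i-1})\bigr). \]

\begin{proposition}\label{depth}
Suppose that $H$ has depth at least three, and let $m$ represent $\mu_G$. There is an isomorphism of graded algebras $\Lambda\cong H\ltimes I$ under which $\gamma_G$ is represented by $\tilde m$.
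\end{proposition}
\begin{proof}
\emph{Step 1: the dg $\A$-bimodules $\T/\A$ and $\A^\vee[1]$ are quasi-isomorphic.}
The complex $\N=\Hom^*_{kG}(P_+,P_-)$ is a dg ideal of $\A$. There is an exact sequence of dg $\A$-bimodules
\[ 0\to\N\to\Hom^*_{kG}(P_+,P)\to\End^*_{kG}(P_+)\to0 \]
with acyclic middle term. Hence $\N[1]$ is quasi-isomorphic to $\A$.

Since $kG$ is a symmetric algebra, endomorphisms of finitely generated projective modules have a $k$-valued trace, for which $\tr(fg)=\tr(gf)$ is a perfect pairing between $\Hom_{kG}(F,F')$ and $\Hom_{kG}(F',F)$. In each degree, $\N$ involves only finitely many terms of $P$. So we can define
\[ \T^n\times\N^{-n}\to k,\qquad (f\mid g)=\sum_j\tr\bigl(fg|_{P_j}\bigr). \]
For $a\in\A$ we have $(af\mid g)=(f\mid ga)$, $(fa\mid g)=(f\mid ag)$ and $(df\mid g)=(f\mid dg)$. The pairing only sees the component $P_-\to P_+$ of $f$, and it is perfect on these components. Thus $\T/\A\cong\N^\vee$, which proves the claim. In particular $\Lambda/H\cong I$.

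\emph{Step 2: the ring $\Lambda$.}
Each element of $I$ is killed by a power of $H^{>0}$. By the depth assumption, the first three terms of a minimal graded injective resolution of $H$ contain no non-zero element with this property. Therefore
\begin{equation}\label{vanish}
\Ext^i_H(I,H)=0\quad\text{and}\quad\Tor_i^H(I,I)=0\qquad(i\leq2)
\end{equation}
in all internal degrees. The second statement follows from the first, since $\Tor_i^H(I,I)^\vee\cong\Ext^i_H(I,I^\vee)$ and $I^\vee\cong H[-1]$. The vanishing of $\Ext^1$ splits the inclusion of $H$-modules $H\subseteq\Lambda$. The vanishing of $\Tor_0$ shows that the complement has square zero. So $\Lambda=H\ltimes I$.

\emph{Step 3: a vanishing statement in $\HH^3(\Lambda)$.}
Give $H$ weight $0$ and $I$ weight $1$. The Hochschild complex of $\Lambda$ is the direct sum of the subcomplexes $C_{(w)}$, $w\geq-1$, of cochains which lower the weight by $w$. We claim that $H^3C_{(w)}=0$ for $w\geq1$.

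For $M=I$ or $M=\Lambda/I=H$, let $C_j(M)$ be the summand of $C^{*,*}(\Lambda,M)$ supported on tuples with exactly $j$ entries in $I$. There are exact sequences
\[ 0\to C_{w+1}(I)\to C_{(w)}\to C_w(H)\to0. \]
Let $K$ be the bar resolution of the bimodule $H$, and let
\[ K_{(j)}=K\otimes_HI\otimes_HK\otimes_H\dots\otimes_HI\otimes_HK \]
with $j$ factors $I$. This is a complex of free $H$-bimodules which computes the $j$-fold derived tensor power of $I$. As $I^2=0$, the complex $C_j(M)$ is $\Hom_{H\otimes H}(K_{(j)},M)$ with cohomological degrees raised by $j$.

For $j\geq2$, the complex $K_{(j)}$ has no homology below degree three by \eqref{vanish}, so $H^3C_j(M)=0$. The only other group needed is $H^3C_1(H)=\Ext^2_{H\otimes H}(I,H)$. It vanishes by \eqref{vanish} and the spectral sequence
\[ \HH^i\bigl(H,\Ext^j_H(I,H)\bigr)\Longrightarrow\Ext^{i+j}_{H\otimes H}(I,H). \]

\emph{Step 4: $\gamma_G$ is the canonical class of $\A\ltimes\T/\A$.}
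Choose $f_1$ and $f_2$ for $\T$ such that $f_1(H)$ and $f_2(H,H)$ lie in $\A$. The resulting cocycle $m_\T$ maps $H^{\otimes3}$ to $H$, so it has no component in $C_{(-1)}$. By Step~3 it is cohomologous to its component in $C_{(0)}$.

The dg algebra $\A\ltimes\T/\A$ also has cohomology $\Lambda$. We obtain maps $f_1,f_2$ for it from those for $\T$: keep their values if no argument lies in $I$, reduce them modulo $\A$ if one argument does, and put $f_2(I,I)=0$. With these choices, \eqref{mdef} gives exactly the component of $m_\T$ in $C_{(0)}$.

\emph{Step 5: a minimal model.}
By Step~1 we may replace $\A\ltimes\T/\A$ by $\A\ltimes\A^\vee[1]$. Choose a minimal model $(H,m_2,m_3,\dots)$ of $\A$ with $m_3=m$. An $A_\infty$-quasi-isomorphism $H\to\A$ makes $\A$ an $A_\infty$-bimodule over $H$, and gives a quasi-isomorphism $H\to\A$ of such bimodules. Using the dual of the latter, we get quasi-isomorphisms of $A_\infty$-algebras
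\[ \A\ltimes\A^\vee[1]\longleftarrow H\ltimes\A^\vee[1]\longrightarrow H\ltimes H^\vee[1]. \]
The right-hand algebra is minimal. By the definition of the dual bimodule, its operations are the $\tilde m_n$. Now apply \S\ref{canonical}(b).
\end{proof}

\begin{proposition}\label{transport}
Suppose that $H$ has depth at least three. Then $\gamma_G=0$ if and only if $\mu_G=0$. If $\mu_G$ is a multiple of the Euler class, then so is $\gamma_G$.
\end{proposition}
\begin{proof}
Restricting the arguments to $H$ and projecting the values to $H$ is a cochain map which takes $\tilde m$ to $m$. Also $\tilde m=0$ if $m=0$. This gives the first claim.

Now let $m=E\cup\pi$ with $\delta\pi=0$. Define a $2$-cochain $g$ of $H\ltimes I$ by
\[ g(\varphi,a)=|\varphi|\,\tilde\pi(\varphi,a),\qquad g(a,\varphi)=(|a|+|\varphi|)\,\tilde\pi(a,\varphi) \]
for $a\in H$ and $\varphi\in I$, and by $g(H,H)=g(I,I)=0$. We claim that
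\[ \delta\tilde\pi=0\qquad\text{and}\qquad\tilde m=E\cup\tilde\pi+\delta g. \]
Both equations are clear unless exactly one argument lies in $I$. For that case, take $a,b,c\in H$ and $\varphi\in I$ with $|a|+|b|+|c|+|\varphi|=0$. In other degrees all the evaluations below vanish. Put
\[ t_0=\varphi(a\pi(b,c)),\quad t_1=\varphi(\pi(ab,c)),\quad t_2=\varphi(\pi(a,bc)),\quad t_3=\varphi(\pi(a,b)c), \]
so that $t_0+t_1+t_2+t_3=0$. Evaluating our $I$-valued cochains on the remaining element of $H$ gives the following table.
\[
\begin{array}{c|c|c|c}
&\delta\tilde\pi&E\cup\tilde\pi&\delta g\\ \hline
(\varphi,a,b)(c)&t_3+t_0+t_1+t_2&|\varphi|t_3&|\varphi|(t_0+t_1+t_2)+|a|t_0\\
(c,\varphi,a)(b)&t_2+t_3+t_0+t_1&|c|t_2&|\varphi|t_2+(|c|+|\varphi|)(t_3+t_0+t_1)+|a|t_0\\
(b,c,\varphi)(a)&t_1+t_2+t_3+t_0&|b|t_1&(|a|+|b|)t_1+|a|(t_2+t_3)
\end{array}
\]
In each row the first entry is zero. The other two add up to $|a|t_0=\varphi(m(a,b,c))$, which is the value of $\tilde m$.
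\end{proof}

\subsection{Computation for the rotation groups}
Let $W$ be as in \eqref{W} and let $G=W^+$. Write $\Sigma=\{s_1,t_1,\dots,s_r,t_r\}$, and let $u\mapsto u'$ be the involution of $\Sigma$ which exchanges each $s_i$ with $t_i$. Let $(x_u)_{u\in\Sigma}$ be the basis of $H^1(W)=\Hom(W,k)$ dual to $\Sigma$. The cohomology of dihedral groups (see e.g.\ \cite[\S1.2]{Be}) gives
\[ H^*(W)=R'\otimes k[w_1,\dots,w_r],\qquad R'=k[x_u\mid u\in\Sigma]/(x_ux_{u'}\mid u\in\Sigma), \]
with $|w_i|=2$. The group $G$ is the kernel of $\lambda=\sum_ux_u$.

The ring $R'$ is reduced, and each minimal prime is generated by one variable from every pair $\{x_u,x_{u'}\}$. None of these primes contains $\lambda$, so $\lambda$ is not a zero divisor. The Gysin sequence now yields
\[ H=H^*(W)/(\lambda)=R\otimes k[w_1,\dots,w_r],\qquad R=R'/(\lambda). \]
This is a complete intersection of dimension $2r-1$. Hence $G$ has $2$-rank $2r-1$, and $H$ has depth $2r-1\geq3$.

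Next we describe $L=kW$. Put $X_u=1+u$ and $p_i=X_{s_i}X_{t_i}+X_{t_i}X_{s_i}$. Then $p_i=s_it_i+(s_it_i)^{-1}$ is central, and $L$ is generated by the $X_u$ subject to
\begin{equation}\label{relations}
X_u^2=0,\qquad X_uX_v=X_vX_u\quad(v\neq u'),\qquad p_i^{n_i/2}=0.
\end{equation}
So $L=\bigoplus_nL_n$ is graded, with the $X_u$ in weight one. The first two families of relations define a Clifford algebra over $k[p_1,\dots,p_r]$, which is free on the ordered square-free monomials in the $X_u$. The third family has weight at least four. It follows that
\begin{equation}\label{pbw}
\begin{gathered}
L_2/\langle p_1,\dots,p_r\rangle\cong{\textstyle\bigwedge^2}L_1,\\
\text{and the elements $p_iX_u\in L_3$ are linearly independent.}
\end{gathered}
\end{equation}

\begin{proposition}\label{mueuler}
The class $\mu_G$ is a multiple of the Euler class.
\end{proposition}
\begin{proof}
We first show that $\mu_W=0$. The weight grading of $L$ induces a second grading on the normalized cochains of $W$. We may choose $f_1$ and $f_2$, and hence $m$, to preserve it. Now $H^1(W)$ has weight one. The space $H^2(W)$ is dual to the space of minimal relations of $L$, so it has only even weights by \eqref{relations}. Since $H^*(W)$ is generated in degrees one and two, weight and degree agree modulo $2$ on all of it. As $m$ preserves the weight and lowers the degree by one, it vanishes.

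By \S\ref{canonical}(a), the class $\mu_G$ therefore lies in the kernel of
\[ \HH^{3,-1}(H)\longrightarrow\HH^{3,-1}(H^*(W),H). \]
Put $B'=H^*(W)\otimes H$ and $B=H\otimes H=B'/(\lambda\otimes1)$. The map above is the change of rings map $\Ext_B(H,H)\to\Ext_{B'}(H,H)$. The element $\lambda\otimes1$ has degree one and is not a zero divisor. So there is a class $\psi\in\HH^{2,-1}(H)$ and the usual exact sequence
\[ \Ext_B^{1,0}(H,H)\xrightarrow{\ \cup\,\psi\ }\Ext_B^{3,-1}(H,H)\longrightarrow\Ext_{B'}^{3,-1}(H,H). \]
(It comes from the complex $H\otimes^{\mathbf L}_{B'}B$, whose only homology modules are $H$ and $H[-1]$, in homological degrees $0$ and $1$.) Thus $\mu_G=\theta\cup\psi$ for a derivation $\theta$ of $H$ of degree zero.

We claim that $\theta|_R$ is a scalar multiple of $E$. Fix $u\in\Sigma$, and lift $\theta(x_u)$ and $\theta(x_{u'})$ to linear forms $\alpha,\beta\in R'$. Since $\theta(x_ux_{u'})=0$, we have
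\[ \alpha x_{u'}+\beta x_u=\lambda\ell\quad\text{in }R' \]
for a linear form $\ell$. Because $r\geq2$, the element $\lambda$ is not a zero divisor in $R'/(x_u,x_{u'})$ either. Hence $\ell=cx_u+c'x_{u'}$ with $c,c'\in k$, and
\[ (\alpha+c'\lambda)x_{u'}=(\beta+c\lambda)x_u. \]
The monomial basis of $R'$ shows that both sides vanish and that $\alpha+c'\lambda\in kx_u$. So $\theta(x_u)=\kappa_ux_u$ with $\kappa_u\in k$. The relation $\sum_u\kappa_ux_u=\theta(\lambda)=0$ in $H^1$ forces all $\kappa_u$ to have the same value $\kappa$. This proves the claim.

The restriction of $\mu_G$ to $R$ is therefore $E\cup\kappa\psi|_R$, and Proposition~\ref{linear} finishes the proof.
\end{proof}

\begin{proposition}\label{munonzero}
The class $\mu_G$ is non-zero.
\end{proposition}
\begin{proof}
Suppose that $\mu_G=0$, and work in the normalized cochain algebra $C^*(G,k)$. By \S\ref{canonical}(b) we can choose $f_1$, $f_2$ and a trilinear map $f_3$ such that \eqref{mdef} equals $df_3(a,b,c)$. On arguments from $H^1$, all three maps take values in $C^1(G,k)$, the space of functions on $G$ which vanish at $1$.

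Write $g=1+g_1+g_2+\cdots$ for the weight decomposition in $L$ of an element $g\in G$. Then $g_1=\sum_ux_u(g)X_u$. Let $V\subset L_1$ be the hyperplane of elements whose coefficients add up to zero. The element
\[ \tau=\sum_ux_u\otimes X_u\in H\otimes L \]
lies in $H^1\otimes V$, because $\lambda=0$ in $H$. It satisfies $\tau^2=\sum_ix_{s_i}x_{t_i}\otimes p_i=0$. Write $\tau=\sum_ja_j\otimes Y_j$ with $Y_j\in V$, and define $\rho_n\colon G\to L_n$ for $n=1,2,3$ by
\[ \rho_n(g)=\sum_{j_1,\dots,j_n}f_n(a_{j_1},\dots,a_{j_n})(g)\,Y_{j_1}\cdots Y_{j_n}. \]
Then $\rho_1(g)=g_1$. As $\tau^2=0$, the terms of $df_2$ and $df_3$ involving a product $a_ia_j$ cancel in these sums. What remains is
\begin{align}
\rho_2(gh)&=\rho_2(g)+\rho_2(h)+g_1h_1,\label{rho2}\\
\rho_3(gh)&=\rho_3(g)+\rho_3(h)+g_1\rho_2(h)+\rho_2(g)h_1.\label{rho3}
\end{align}
The function $g\mapsto g_2$ also satisfies \eqref{rho2}. Hence $\phi(g)=\rho_2(g)+g_2$ is a homomorphism from $G$ to the additive group $L_2$. For $u\neq z$ in $\Sigma$, let $b_{uz}=b_{zu}\in\Hom(G,k)=H^1$ be the coefficient of $X_u\wedge X_z$ in the image of $\phi$ under \eqref{pbw}. We show that all $b_{uz}$ vanish.

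Let $u\in\{s_i,t_i\}$ and $v\in\{s_j,t_j\}$ with $i\neq j$. Then $g=u'v$ is an involution in $G$, with $g_1=X_{u'}+X_v$ and $g_2=X_{u'}X_v$. By \eqref{rho3} with $h=g$, the element $g_1$ commutes with $\rho_2(g)$. It commutes with $g_2$ as well. Therefore
\[ 0=g_1\phi(g)+\phi(g)g_1=p_i\sum_{z\neq u}b_{uz}(g)X_z+p_j\sum_{z\neq v'}b_{v'z}(g)X_z. \]
By \eqref{pbw}, we get $b_{uz}(u'v)=0$ for all $z\neq u$ and all $v\notin\{u,u'\}$. So if we write $b_{uz}$ as a linear combination of the classes $x_v$, $v\in\Sigma$, then all coefficients other than that of $x_u$ are equal. Since $\lambda=0$ in $H^1$, this says that $b_{uz}\in kx_u$. By symmetry $b_{uz}\in kx_z$. The classes $x_u$ and $x_z$ are linearly independent in $H^1$ because $|\Sigma|\geq4$. Hence $b_{uz}=0$.

Consequently $\rho_2(g)$ and $g_2$ have the same image in $\bigwedge^2L_1$ for every $g\in G$. By construction, the image of $\rho_2(g)$ lies in $\bigwedge^2V$. For $g=s_1s_2$ the image of $g_2$ is $X_{s_1}\wedge X_{s_2}$, which does not lie in $\bigwedge^2V$ since $X_{s_1}\notin V$. This is a contradiction.
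\end{proof}

As $H$ has depth at least three, Propositions~\ref{transport}, \ref{mueuler} and~\ref{munonzero} give the following.

\begin{theorem}\label{rotation}
The group $G=W^+$ has $2$-rank $2r-1$, and both $\mu_G$ and $\gamma_G$ are non-zero multiples of the Euler class.\qed
\end{theorem}

\subsection{Computation for quaternion Sylow subgroups}
For the groups considered here, $H=R\otimes k[s]$ and $\Lambda=R\otimes k[s^{\pm1}]$ with $|s|=4$ and $R$ finite-dimensional. Restriction $\HH^{*,*}(\Lambda)\to\HH^{*,*}(H,\Lambda)$ is bijective, because $\Lambda$ is a localization of $H$. So \S\ref{canonical}(a) and Proposition~\ref{linear} give the following rule:
\begin{equation}\label{periodic}
\begin{gathered}
\text{if $c\in C^{3,-1}(R,H)$ represents the restriction of $\mu_G$,}\\
\text{then its $k[s^{\pm1}]$-trilinear extension represents $\gamma_G$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{quaternion}
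If $G$ is generalized quaternion of order at least $16$, then $\mu_G$ and $\gamma_G$ are non-zero multiples of the Euler class.
\end{theorem}
\begin{proof}
Here $R=k[x,y]/(x^2+xy,y^3)$ with $|x|=|y|=1$. It has the basis $y^i,xy^i$, where $0\leq i\leq2$. Langer \cite[\S2.4]{La} proves that $\gamma_G\neq0$ and computes a representative $m$. Its only non-zero values on triples of these basis elements are
\[ m(x,y,x)=xy,\qquad m(xy,y,x)=m(x,y,xy)=xy^2. \]
Since $H$ is a direct summand of the $R$-bimodule $\Lambda$, the cocycle $m|_R$ represents the restriction of $\mu_G$.

Define $\pi,g\in C^{2,-1}(R,R)$ by
\[ \pi(xy^i,xy^j)=xy^{i+j},\qquad g(xy^i,xy^j)=i\,xy^{i+j}, \]
and by zero if either argument is a power of $y$. The cochain $\pi$ is normalized and $k[y]$-bilinear, and $\delta\pi(x,x,x)=0$. So it is a cocycle. The cochains $m$, $E\cup\pi$ and $\delta g$ vanish on triples containing two powers of $y$. With $e=xy^{i+j+l}$, their other values are as follows.
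\[
\begin{array}{c|ccc}
&m&E\cup\pi&\delta g\\ \hline
(y^i,xy^j,xy^l)&0&ie&ie\\
(xy^i,y^j,xy^l)&je&0&je\\
(xy^i,xy^j,y^l)&0&0&0\\
(xy^i,xy^j,xy^l)&0&(i+1)ye&(i+1)ye
\end{array}
\]
Thus $m|_R=E\cup\pi+\delta g$. Proposition~\ref{linear} and \eqref{periodic} show that $\mu_G$ and $\gamma_G$ are multiples of $E$. By \eqref{periodic} again, $\gamma_G\neq0$ implies $\mu_G\neq0$.
\end{proof}

\begin{proposition}\label{fused}
If $G$ has quaternion or generalized quaternion Sylow $2$-subgroups and is not $2$-nilpotent, then $\gamma_G=0$.
\end{proposition}
\begin{proof}
In this case $R=k[u]/(u^e)$, where $(|u|,e)$ is $(3,2)$ or $(1,4)$; see \cite[\S1.2]{Be}. The periodic bimodule resolution of $R$ identifies $\HH^{3,-1}(R,H)$ with $H^{(e+1)|u|-1}$. A normalized cocycle $m$ corresponds to
\[ v=\sum_{i=1}^{e-1}m(u,u^i,u)\,u^{e-1-i}. \]
The space $H^{(e+1)|u|-1}$ is spanned by $s^2$ or by $s$, so the terms divisible by $u$ vanish. If $m$ represents $\mu_G$, it follows that $v\in\langle u,u^{e-1},u\rangle$.

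Now restrict to a subgroup of order two. The nilpotent class $u$ restricts to zero, so $v$ restricts into $\langle0,0,0\rangle=\{0\}$. The powers of $s$ are units of $\Lambda$ and have non-zero restrictions. Hence $v=0$, and $\gamma_G=0$ by \eqref{periodic}.
\end{proof}

\section{Realizability of modules}
\subsection{Multiples of the Euler class}
The Euler derivation becomes inner on any graded module. This elementary fact completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{eulerzero}
Let $k$ have characteristic $2$. If $\gamma_G$ is a multiple of the Euler class, then every graded $\Lambda$-module $X$ is a direct summand of a realizable one.
\end{proposition}
\begin{proof}
Let $E\cup\pi$ represent $\gamma_G$, and compute $\Ext_\Lambda(X,X)$ from the bar resolution of $X$. The image of $\gamma_G$ is represented by $(x,a,b,c)\mapsto|a|\,xa\,\pi(b,c)$. Put $h(x,a,b)=|x|\,x\,\pi(a,b)$. Since $\delta\pi=0$, we have
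\begin{align*}
\delta h(x,a,b,c)&=(|x|+|a|)\,xa\,\pi(b,c)+|x|\,x\bigl(\pi(ab,c)+\pi(a,bc)+\pi(a,b)c\bigr)\\
&=|a|\,xa\,\pi(b,c).
\end{align*}
So the image vanishes, and Theorem~\ref{bks} applies.
\end{proof}

In any characteristic $p$, let $S$ be a Sylow $p$-subgroup of $G$. Restriction is induced by the inclusion of dg algebras $\End^*_{kG}(P)\subseteq\End^*_{kS}(P)$. Corestriction is a map of $\Lambda$-bimodules with $\cor\circ\res=[G:S]$. Hence \S\ref{canonical}(a) gives the following reduction formula; compare \cite{BKS}.
\begin{equation}\label{sylow}
[G:S]\,\gamma_G=\cor_*\res^*\gamma_S.
\end{equation}

\begin{remark}
Let $p=2$. If $\gamma_S=E\cup\pi$, then $\gamma_G=E\cup\cor_*\res^*\pi$ by \eqref{sylow}. So every $\Lambda$-module is a direct summand of a realizable one as soon as $S$ is one of the groups in Theorem~\ref{main}.
\end{remark}

\subsection{Groups of rank one}\label{rankone}
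We prove Theorem~\ref{small} for groups of $p$-rank one. Here $S$ is cyclic, quaternion or generalized quaternion.

If $S$ is cyclic and $|S|\neq3$, then $\gamma_S=0$ by \cite[\S7]{BKS}. So $\gamma_G=0$ by \eqref{sylow}.

Let $|S|=3$. Then $\hat H^*(S)=k[x,y^{\pm1}]/(x^2)$ with $|x|=1$ and $|y|=2$, and $\langle xy,xy,xy\rangle$ consists of the single element $\pm y^4$; see \cite[\S7]{BKS} or \cite[\S1.5]{La2}. The image of restriction is the ring of invariants of the normalizer of $S$, which contains $xy$. Let $u\in\Lambda^3$ restrict to $xy$. Then $u^2=0$, and any $v\in\langle u,u,u\rangle$ restricts to a unit.

Suppose that $X=\Lambda/u\Lambda$, with generator $e$, is a direct summand of $\hat H^*(G,M)$. The juggling formula $e\langle u,u,u\rangle=\pm\langle e,u,u\rangle u$ shows that $ev\in\hat H^*(G,M)u$. Projecting to $X$ gives $ev\in Xu=0$. So $v\in u\Lambda$ is nilpotent, a contradiction. Thus $X$ detects $\gamma_G$.

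Finally, let $S$ be quaternion or generalized quaternion. If $G$ is not $2$-nilpotent, Proposition~\ref{fused} applies. Otherwise $G/O\cong S$ for a normal subgroup $O$ of odd order. A complete resolution over $kS$ is then also one over $kG$, with the same endomorphism dg algebra. Hence $\Lambda$ and $\gamma_G$ are those of $S$, and Theorem~\ref{langer} gives the result.\qed

\subsection{Groups of higher rank}
Suppose that $G$ has $p$-rank $d\geq2$. Then $H$ is not periodic, so $\Lambda$ has no homogeneous unit of non-zero degree. Since $\Lambda^0=k$, the sum of the $\Lambda^n$ with $n\neq0$ is an ideal. Let $X_0$ be the quotient, a one-dimensional $\Lambda$-module.

We work in the stable category of $kG$-modules. Choose a homogeneous system of parameters $\zeta_1,\dots,\zeta_d$ of $H$, and let $C_i$ be a finitely generated cone of $\zeta_i\colon\Omega^{|\zeta_i|}k\to k$. The support variety of $C_1\otimes\dots\otimes C_d$ is the common zero set of the $\zeta_i$. This module is therefore projective; see \cite[Chapter~5]{Be2}.

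\begin{theorem}\label{ranktwo}
If $G$ has $p$-rank two, then $X_0$ detects $\gamma_G$.
\end{theorem}
\begin{proof}
Put $a=|\zeta_1|$ and $b=|\zeta_2|$, and consider the triangle
\[ \Omega^ak\xrightarrow{\zeta_1}k\xrightarrow{\ i\ }C_1\xrightarrow{\ j\ }\Omega^{a-1}k. \]
Let $F$ be the exact functor $\Omega^bk\otimes-$. The map $z=\zeta_2\otimes C_1\colon FC_1\to C_1$ is invertible, because its cone is $C_2\otimes C_1$. Thus
\[ \eta=Fj\circ z^{-1}\circ i\colon k\longrightarrow\Omega^{a+b-1}k \]
is an element of $\Lambda$ of degree $1-a-b\neq0$.

Let $f\in\hat H^0(G,M)$ satisfy $f\zeta_1=f\zeta_2=0$. The first equation gives $f=f'\circ i$ for some $f'\colon C_1\to M$. By naturality, $f'\circ z\circ Fi=f'\circ i\circ\zeta_2=0$. So $f'\circ z=f''\circ Fj$ for some $f''\in\hat H^{a+b-1}(G,M)$, and hence $f=f''\eta$.

If $X_0$ were a direct summand of $\hat H^*(G,M)$, we could take for $f$ a generator of $X_0$. Projecting to $X_0$ would give $f\in X_0\eta=0$, which is absurd. By Theorem~\ref{bks}, the module $X_0$ detects $\gamma_G$.
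\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
We assume that $\gamma_G\neq0$ and exhibit a module which is not realizable. Since $\Lambda\neq0$, the characteristic $p$ divides $|G|$.

If the $p$-rank $d$ is at least two, then $X_0$ is not realizable. This is an instance of the vanishing theorem of Benson, Carlson and Robinson \cite{BCR}; we give the short argument. Suppose that $\hat H^*(G,M)$ is non-zero and concentrated in finitely many degrees. Multiplication by $\zeta_i$ raises degrees, so it is not surjective on this module. By the long exact sequence, $\hat H^*(G,C_i\otimes M)$ is again non-zero and concentrated in finitely many degrees. After $d$ steps this contradicts the projectivity of $C_1\otimes\dots\otimes C_d\otimes M$.

In rank one, either a module detects $\gamma_G$, and we are done, or we are in case (ii) of Theorem~\ref{small}. In the latter case $\hat H^*(G,M)\cong\hat H^*(S,M^O)$, with $O$ as in \S\ref{rankone}. A $kS$-module with one vanishing Tate cohomology group is free \cite[Theorem~VI.8.5]{Br}. The quotient $k[s^{\pm1}]$ of $\Lambda$ is non-zero and vanishes in degree one, so it is not realizable.
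\end{proof}

\end{document}
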